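\documentclass[twocolumn]{article}
\usepackage{amsmath}
\newcommand{\bk}{{\bf k}}
\newcommand{\br}{{\bf r}}
\newcommand{\be}{{\bf e}}

\title{The fastest growing super lattices in arrays of volatile wetting droplets of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The linear stability of a periodic array of critical wetting droplets is analyzed without the quasistatic approximation and without an expansion in the inverse droplet distance. Mirror symmetry makes the capacity of the array a strictly concave function of the cosine of the wavenumber. This determines all stationary points of the dispersion relations of the square and the triangular lattice, for every contact angle and every droplet size short of contact. On the triangular lattice the fastest mode always has three sublattices. The stripes predicted earlier are saddle points. Their growth rate lies between $8/9$ and $1$ times the maximal one, and both bounds are sharp.
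\end{abstract}

Sch\"afle {\sl et al.}\ \cite{Schaefle} let a hexagonal (honeycomb) array of wetting droplets evaporate and saw one of its two triangular sublattices vanish before the other. The surviving sublattice developed no further order. Burghaus \cite{Burghaus} described such processes as Ostwald ripening \cite{LS,Wagner} on a lattice. He linearized the growth law about an array of critical droplets, took the vapor to be quasistatic, and kept the first order in the ratio of the droplet size to the nearest neighbor distance $d$. The fastest mode then minimizes a Coulomb lattice sum. He obtained a checkerboard for the square lattice and stripes for the triangular lattice, and concluded that the square lattice is the more unstable of the two.

Later work in other contexts bears on these conclusions. For point charges on a triangular lattice, B\'etermin and Kn\"upfer \cite{BK} deduced from a theorem of Baernstein on the heat kernel \cite{Baernstein} that the Coulomb sum is smallest for a pattern with three sublattices, not for stripes. The stationary points of heat kernels on flat tori have since been classified \cite{CLZ}. This approach requires a pair interaction that is a superposition of Gaussians. It does not cover droplets of finite size, which polarize and screen one another. The theory of evaporating arrays includes such effects through approximations for well separated droplets \cite{WDW,MHS,Wray}. For bodies of any size, Ammari, Lee and Zhang \cite{ALZ} proved that the capacity and the first Bloch band of a simple cubic crystal of mirror symmetric bubbles are largest at the corner of the Brillouin zone. They conjectured that the band maximum lies at a corner for other symmetric lattices, too. Their proof rests on a mode that changes sign between all nearest neighbors, and the frustrated triangular lattice has no such mode.

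In this paper both approximations of ref.~\cite{Burghaus} are removed. We derive the exact dispersion relation and show that the capacity in it has a concavity property that holds with or without frustration. From this we obtain all maxima, minima and saddle points of the growth rate for the square and the triangular lattice, and we add sharp bounds on the growth rate of stripes. The hexagonal lattice of the experiment is treated last.

The droplets are spherical caps with contact angle $0<\theta<\pi$. They are centered at the lattice sites $\br_j$ of the plane $z=0$ and do not touch. The vapor concentration obeys $\partial_tc=D\Delta c$ in the gas and $\partial_zc=0$ on the dry substrate. On the surface $S_j$ of droplet $j$, the Gibbs-Thomson relation and the mass balance require
\begin{equation}
\begin{gathered}
c=c_s(R_j)=c_0\,(1+\Lambda/R_j),\\
\bigl(\rho-c_s(R_j)\bigr)\,\dot\Omega_j=D\int_{S_j}\partial_\nu c .
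\end{gathered}
\label{model}
\end{equation}
Here $R_j$ is the radius of curvature, $\Omega_j$ the volume, $\Lambda$ the capillary length and $\rho$ the density of the liquid. The normal $\nu$ points into the gas.

The state $R_j=R_c$, $c\equiv c_\infty=c_s(R_c)<\rho$ is stationary. The behavior of the contact line enters through $\Omega'=d\Omega/dR$ at $R_c$. This derivative is positive if the contact angle is fixed. If the contact line is pinned to the edge of a hydrophilic patch, it has the sign of $\theta-\pi/2$ \cite{Lenz,Burghaus}. We exclude the marginal case of a pinned hemisphere.

We put $c=c_\infty+ue^{\omega t}$, $R_j=R_c+\delta R_je^{\omega t}$ and $s=\omega/D$. Since the unperturbed concentration is uniform, the displacement of the surfaces does not affect $u$ at linear order. Thus $\partial_zu=0$ on the substrate and
\begin{equation}
\begin{gathered}
\Delta u=su,\qquad u|_{S_j}=v_j,\\
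Vs\,v_j=-\int_{S_j}\partial_\nu u ,
\end{gathered}
\label{linear}
\end{equation}
where $v_j=-c_0\Lambda\,\delta R_j/R_c^2$ and
\begin{equation}
V=\frac{(\rho-c_\infty)\,R_c^2\,\Omega'}{c_0\Lambda}.
\end{equation}

With one droplet per unit cell, the modes are Bloch waves, $u(\br+\br_j)=e^{i\bk\cdot\br_j}u(\br)$, with $u$ and $\nabla u$ square integrable over the gas above one cell. All volume integrals refer to this region. Green's identity turns eq.~(\ref{linear}) into
\begin{equation}
s\Bigl(V|v_0|^2-\int|u|^2\Bigr)=\int|\nabla u|^2>0 .
\label{green}
\end{equation}
Hence $s$ is real, and a growing mode requires $V>0$ and $v_0\ne0$. From now on $V>0$ and $v_0=1$.

For $s>0$ we introduce the scalar product
\[
E(f,u)=\int\bigl(\nabla\bar f\cdot\nabla u+s\bar fu\bigr)
\]
and the capacity
\begin{equation}
C(\bk,s)=\min E(u,u).
\label{cap}
\end{equation}
The minimum is taken over all Bloch fields with $u=e^{i\bk\cdot\br_j}$ on $S_j$, which we call admissible. The unique minimizer solves $\Delta u=su$ with $\partial_zu=0$ on the substrate, and $C=-\int_{S_0}\partial_\nu u$. The exact dispersion relation is therefore
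\begin{equation}
Vs=C(\bk,s),\qquad \omega=Ds .
\label{disp}
\end{equation}

It has exactly one positive root for each $\bk$. Indeed, $C/s=\min\int(|\nabla u|^2/s+|u|^2)$ is continuous and strictly decreasing in $s$. It tends to zero for $s\to\infty$, as a trial field confined to a layer of thickness $s^{-1/2}$ shows. It diverges for $s\to0$, because $\int(|\partial_zu|^2+s|u|^2)\,dz\ge\sqrt s$ on every vertical half line that starts on top of a droplet.

After a factor $e^{i\bk\cdot\br}$ is split off, (\ref{cap}) is a coercive quadratic problem whose coefficients and boundary values are analytic in $(\bk,s)$. So $C$ is analytic. At the minimizer $\partial_sC=\int|u|^2$, and differentiation of eq.~(\ref{disp}) gives
\begin{equation}
\Bigl(V-\int|u|^2\Bigr)\nabla_\bk\,s=\nabla_\bk C .
\label{transfer}
\end{equation}
The bracket is positive by eq.~(\ref{green}). The gradient of $\omega$ is thus a positive multiple of $\nabla_\bk C$, and at a stationary point the same holds for the Hessians. It is enough to find the signs of the $\bk$-derivatives of $C$ for every fixed $s$.

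The quasistatic limit is $V\to\infty$, where $V\omega/D\to C(\bk,0)$. For $\bk\neq0$ in the Brillouin zone the problem (\ref{cap}) stays coercive at $s=0$, by Poincar\'e's inequality. The signs derived below therefore hold in this limit as well, except at $\bk=0$.

We now turn to the concavity property. Suppose that the lattice is generated by the vectors $(0,b)$ and $(p,h)$, with $h=0$ or $h=b/2$. The droplets then form rows on the mirror planes $x=0,\pm p,\pm2p,\dots$. With the $x$-axis along a nearest neighbor bond, the square lattice has $p=b=d$, $h=0$, and the triangular lattice has $p=d/2$, $b=\sqrt3\,d$, $h=b/2$. A droplet meets only the plane of its own row, since it would otherwise touch its mirror image. We fix $k_y$ and $s$ and vary $\kappa=k_xp$.

A Bloch field is determined by its values in the slab $0<x<p$. We call the gas part of the plane $x=0$, together with the surfaces of the half droplets on it, the left boundary of the slab. The right boundary at $x=p$ is defined in the same way. All fields in the slab are taken to satisfy $u(x,y+b,z)=e^{ik_yb}u(x,y,z)$. The reflection or glide reflection
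\begin{equation}
(Tu)(x,y,z)=e^{ik_yh}\,u(p-x,y-h,z)
\end{equation}
exchanges the two boundaries and preserves $E$. Since $2h$ is $0$ or $b$, we have $T^2=1$, and so $T$ is self-adjoint with respect to $E$. With $\xi=e^{i\kappa}$, a field $u$ is admissible if and only if
\begin{equation}
\begin{aligned}
u&=e^{ik_yy_j}&&\text{on the left droplets},\\
u&=\xi\,Tu&&\text{on the right boundary}.
\end{aligned}
\label{adm}
\end{equation}

The dependence on $\kappa$ can be moved from these conditions into the energy. For $\xi^2\neq1$ the substitution
\begin{equation}
u=(1+\xi T)\,w
\label{sub}
\end{equation}
is invertible, because $(1-\xi T)u=(1-\xi^2)w$. By this identity the second condition in (\ref{adm}) says that $w$ vanishes on the right boundary. Then $Tw$ vanishes on the left boundary, and $u=w$ there. Hence (\ref{adm}) is equivalent to
\begin{equation}
\begin{aligned}
w&=e^{ik_yy_j}&&\text{on the left droplets},\\
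w&=0&&\text{on the right boundary},
\end{aligned}
\label{admw}
\end{equation}
which does not contain $\kappa$. Since $E(w,Tw)$ is real, inserting (\ref{sub}) into (\ref{cap}) gives
\begin{equation}
\begin{gathered}
C=F(\cos\kappa),\qquad F(X)=2\min_wQ_X(w,w),\\
Q_X(f,w)=E(f,w)+X\,E(f,Tw).
\end{gathered}
\label{F}
\end{equation}
As a minimum of affine functions of $X$, the function $F$ is concave.

The concavity is strict. For $|X|<1$ we have $Q_X(w,w)\ge(1-|X|)E(w,w)$, so the minimizer $w$ depends smoothly on $X$. It satisfies $Q_X(\eta,w)=0$ for every $\eta$ that vanishes on the left droplets and on the right boundary. Its derivative $w'=\partial_Xw$ is such a field and obeys
\begin{equation}
Q_X(\eta,w')=-E(\eta,Tw).
\label{wprime}
\end{equation}
From $F'=2E(w,Tw)$ we get
\[
F''=4\,{\rm Re}\,E(w',Tw)=-4\,Q_X(w',w').
\]
Suppose that $w'=0$. The fields $\eta$ are unconstrained on the gas part of the plane $x=0$. By eq.~(\ref{wprime}), $f=Tw$ then solves $\Delta f=sf$ with $\partial_xf=0$ on that plane. But $f$ also vanishes there, so it remains a solution when it is continued by zero across the plane. Solutions are analytic and the gas in the slab is connected, so $f\equiv0$. This contradicts $|Tw|=1$ on the right droplets. Therefore
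\begin{equation}
F''(X)<0\qquad\text{for }-1<X<1 .
\label{concave}
\end{equation}

In terms of $\kappa$, the function
\[
g(\kappa)=\frac{\partial_\kappa C}{\sin\kappa}=-F'(\cos\kappa)
\]
has a negative derivative on $(0,\pi)$. Since $C$ is even about $0$ and $\pi$, its limits are $g(0)=\partial_\kappa^2C|_0$ and $g(\pi)=-\partial_\kappa^2C|_\pi$. For $0<\kappa_0<\pi$ this yields two rules.
\begin{itemize}
\item[(a)] If $\partial_\kappa C\ge0$ at $\kappa_0$, then $\partial_\kappa C>0$ for $0<\kappa<\kappa_0$, and $\partial^2_\kappa C>0$ at $\kappa=0$.
\item[(b)] If $\partial_\kappa C=0$ at $\kappa_0$, then $\partial_\kappa^2C<0$ at $\kappa_0$.
\end{itemize}

For the square lattice we write $m=k_xd=\kappa$ and $n=k_yd$. To show that $g>0$ throughout, we only need $g(\pi)>0$. At $\kappa=\pi$ the minimizer $u$ is, by uniqueness, even about $x=0$ and odd about $x=\pm d/2$. It vanishes on the walls of the cell $|x|<d/2$. By the continuation argument just given, its normal derivative there is not identically zero. We can thus choose a field $\eta$ in this cell, supported near the wall $x=d/2$ and away from the droplets, with $E(u,\eta)=-1$. Let $\tilde\eta$ be its mirror image in $x=0$. For real $\tau$ the field
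\[
u+\tau\bigl(e^{i\kappa/2}\eta+e^{-i\kappa/2}\tilde\eta\bigr)
\]
is admissible for the wavenumber $\kappa$. Its energy is $C|_\pi-4\tau\cos(\kappa/2)+2\tau^2E(\eta,\eta)$, and the best $\tau$ gives
\[
C|_\kappa\le C|_\pi-\frac{2\cos^2(\kappa/2)}{E(\eta,\eta)} .
\]
Hence $g(\pi)>0$. The same holds with $m$ and $n$ exchanged, and the mixed second derivative vanishes by symmetry for $m,n\in\{0,\pi\}$.

\emph{On the square lattice $\omega$ increases strictly in both $m$ and $n$ on $[0,\pi]^2$. Its only stationary points are the minimum $(0,0)$, the saddles $(\pi,0)$ and $(0,\pi)$, and the checkerboard maximum $(\pi,\pi)$. All are nondegenerate.} The position of the maximum also follows from the argument of ref.~\cite{ALZ}.

For the triangular lattice let $\be_1=(1,0)$ and $\be_2=(1/2,\sqrt3/2)$ be two bond directions, and put $m=d\,\bk\cdot\be_1$, $n=d\,\bk\cdot\be_2$. Every wave vector is equivalent by symmetry to one in the triangle whose corners $(m,n)$ are
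\[
\Gamma=(0,0),\quad M=(0,\pi),\quad K=\bigl(\tfrac{2\pi}3,\tfrac{4\pi}3\bigr).
\]
The point $M$ represents the three stripe modes $(0,\pi)$, $(\pi,0)$ and $(\pi,\pi)$. The side from $M$ to $K$ points along $\be_1$, and the side from $\Gamma$ to $K$ along $\be_2$. All three sides are mirror lines of $C$ in the $\bk$-plane. The gradient of $C$ is therefore tangent to the sides and vanishes at the corners.

We write $\partial_i=\be_i\cdot\nabla_\bk$. Rules (a) and (b) apply along $\be_1$ with $\kappa=m/2$ and along $\be_2$ with $\kappa=n/2$. At the stationary point $K$ these values are $\pi/3$ and $2\pi/3$, both inside $(0,\pi)$. Rule (a) then gives $\partial_1C>0$ on the open side $MK$ and $\partial_2C>0$ on the open side $\Gamma K$. On $MK$ the gradient is parallel to $\be_1$, so there
\[
\partial_2C=\tfrac12\,\partial_1C>0 .
\]
From any point of the triangle that lies on neither of these two closed sides, the ray in the direction $\be_2$ reaches the open side $MK$. Along this segment $0<n/2<2\pi/3$. Applying rule (a) at its end point, we conclude that
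\begin{equation}
\partial_2C>0
\label{mono}
\end{equation}
in the whole triangle except at its corners.

It remains to classify the corners. At $K$ and $\Gamma$ the Hessian is isotropic by threefold symmetry. It is negative at $K$ by rule (b), and positive at $\Gamma$ by rule (a) applied to the side $\Gamma K$. At $M$, rule (a) applied to the side $MK$ gives $\partial_1^2C>0$, whereas rule (b) with $\kappa_0=n/2=\pi/2$ gives $\partial_2^2C<0$. With eq.~(\ref{transfer}) we arrive at the main result.

\emph{On the triangular lattice, for every contact angle, every droplet size short of contact and every $V>0$, the only stationary points of $\omega$ are the minimum $\Gamma$, the three stripe modes, which are saddles, and the two maxima $\pm K$. All are nondegenerate.}

The fastest perturbations are thus $\delta R_j\propto\cos({\bf K}\cdot\br_j+\phi)$, where ${\bf K}$ is the wave vector of $K$. They are constant on each of three triangular super lattices of spacing $\sqrt3\,d$, and the three values add up to zero. The linear theory leaves the phase $\phi$ free.

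The stripes, however, are never much slower. To see this we cut the gas into vertical prisms over the elementary triangles of the lattice and drop the requirement of continuity across their walls. This can only lower the minimum (\ref{cap}). In one prism the minimal energy is a Hermitian form in the three droplet values that is invariant under permutations. It therefore equals
\[
\alpha\sum_{i=1}^3|v_i-\langle v\rangle|^2+3\beta\,|\langle v\rangle|^2 ,
\]
where $\langle v\rangle$ is the mean of the three values and $\alpha,\beta$ depend only on the geometry and on $s$. For a Bloch wave $|\langle v\rangle|^2=1-\lambda$ in every prism, with
\begin{equation}
\lambda=\tfrac29\bigl[3-\cos m-\cos n-\cos(m-n)\bigr].
\end{equation}
A cell contains two prisms, so $C\ge6\alpha\lambda+6\beta(1-\lambda)$. At $K$, where $\lambda=1$, and at $\Gamma$, where $\lambda=0$, the droplet values are invariant under reflection in every wall. The minimizers of the single prisms then join continuously, and equality holds. Hence
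\begin{equation}
C(\bk,s)\ge\lambda\,C(K,s)+(1-\lambda)\,C(\Gamma,s).
\label{prism}
\end{equation}

Now let $0<\lambda<1$, let $s_K$ be the root of eq.~(\ref{disp}) at $K$, and put $s=\lambda s_K$. Let $u_K$ and $u_\Gamma$ be the minimizers for this $s$. The maximum principle, applied to $u_\Gamma-{\rm Re}(e^{i\phi}u_K)$ for every $\phi$, shows that $|u_K|\le u_\Gamma$. Thus $s\int|u_K|^2<C(\Gamma,s)$. Using $u_K$ as a trial field at $s_K$, we find
\begin{align*}
Vs_K&\le C(K,s)+(s_K-s)\int|u_K|^2\\
&<C(K,s)+\frac{1-\lambda}{\lambda}\,C(\Gamma,s).
\end{align*}
Multiplication by $\lambda$ and eq.~(\ref{prism}) give $Vs<C(\bk,s)$. Since $C/s$ decreases, the root at $\bk$ exceeds $s$, i.e.\ $\omega(\bk)>\lambda\,\omega(K)$. For stripes $\lambda=8/9$, and so
\begin{equation}
\tfrac89\,\omega(K)<\omega(M)<\omega(K)
\label{bounds}
\end{equation}
for all parameters.

Neither constant can be improved. Consider first $d\to\infty$ with the droplets and $V$ fixed. The capacity lies between the minimal energies in a Voronoi cell with free walls and with $u=0$ on the walls. For each $s>0$ both tend to the capacity of an isolated droplet, so $\omega(M)/\omega(K)\to1$.

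For the other constant we take the quasistatic limit and then let hemispheres of radius $R$, with fixed contact angle, approach contact. The capacity is then dominated by the gaps, as in Keller's treatment of dense arrays of conductors \cite{Keller}. At a distance $r$ from the line joining two neighboring centers, the gap has the width $\ell(r)=d-2\sqrt{R^2-r^2}$. The necks $r<R/4$ are disjoint. By the Schwarz inequality across the gap, each holds at least the energy $J|v_i-v_j|^2$, where
\[
J=\int_0^{R/4}\frac{\pi r\,dr}{\ell(r)}
 =\frac{\pi R}{2}\ln\frac{R}{d-2R}+{\cal O}(R).
\]
A field that is linear across the gap exceeds this by at most $\int\pi r\,dr\,\ell'^2/\ell={\cal O}(R)$. Outside the necks it can be continued with a gradient of order $1/R$ and cut off at the height $2R$. Therefore
\begin{equation}
C(\bk,0)=J\sum|v_i-v_j|^2+{\cal O}(R),
\label{dense}
\end{equation}
where the sum runs over the bonds of one cell. The sum is $9$ at $K$ and $8$ at $M$, so $\omega(M)/\omega(K)\to8/9$.

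For the checkerboard on the square lattice the sum in eq.~(\ref{dense}) is $8$, too. \emph{For nearly touching hemispheres with equal $R$ and $d$, the triangular lattice is thus more unstable than the square lattice}, by a factor that tends to $9/8$. This limit is approached only logarithmically.

For comparison, the approximation of ref.~\cite{Burghaus} reads in our notation
\[
\frac1{C(\bk,0)}\approx\frac1{C_1}+\frac{\Sigma(\bk)}{2\pi d},\qquad
\Sigma=\sum_{j\ne0}\frac{d\,e^{i\bk\cdot\br_j}}{r_j},
\]
where $C_1$ is the capacity of one droplet. The two relevant sums are classical Madelung constants \cite{Borwein}. Let $Z\approx-4.213$ be the analytic continuation of $\sum_{j\neq0}(d/r_j)^q$ to $q=1$ for the triangular lattice. At $K$ the factor $\cos\bk\cdot\br_j$ is $1$ on a sublattice of spacing $\sqrt3\,d$ and $-1/2$ elsewhere. Its average over the three stripe modes is $1$ on a sublattice of spacing $2d$ and $-1/3$ elsewhere. Hence
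\begin{align*}
\Sigma(K)&=\tfrac12(\sqrt3-1)Z\approx-1.54,\\
\Sigma(M)&=\tfrac13Z\approx-1.40 .
\end{align*}
The stripes are not the fastest mode even at this order, in agreement with ref.~\cite{BK}. The checkerboard has $\Sigma\approx-1.62$ \cite{Borwein}. The ranking of the two lattices given in ref.~\cite{Burghaus} therefore survives for small droplets, although eq.~(\ref{dense}) shows that it is not general.

The proofs of eqs.~(\ref{concave}) and (\ref{mono}) do not depend on the boundary condition in the $z$-direction. They apply to a simple hexagonal crystal of disjoint spheres at each fixed $k_z$, and the square lattice argument applies to the dependence on $k_z$. The capacity of such a crystal is thus largest at the corners of its Brillouin zone. Since the capacity determines the first band of a bubbly crystal to leading order in the density contrast, this proves the conjecture of ref.~\cite{ALZ} to that order for these crystals.

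The hexagonal droplet lattice is not frustrated, and here the argument of ref.~\cite{ALZ} can be adapted directly. Let $\psi_j$ solve $\Delta\psi_j=s\psi_j$ in the triangular Voronoi prism of droplet $j$, with $\psi_j=1$ on the droplet, no flux through the substrate, and $\psi_j=0$ on the walls and outside. Call its energy $C^*(s)$. As before, $C^*/s$ decreases and $Vs=C^*(s)$ has one positive root $s^*$. A growing mode $u$ minimizes $E$ for its own droplet values, and $\sum_jv_j\psi_j$ is a trial field with the same values. Summing over the two droplets of a cell, we get
\[
Vs\sum|v_j|^2=E(u,u)\le C^*(s)\sum|v_j|^2 ,
\]
so that $s\le s^*$. Equality holds if and only if the trial field is a solution, i.e.\ if its normal derivative is continuous across the walls. By mirror symmetry this means $v_i=-v_j$ for all nearest neighbors. The unique fastest mode is therefore the one in which one sublattice grows at the expense of the other. If one sublattice is removed, the remaining $\psi_j$ still form a trial field, but never a solution. At equal droplet size and equal $V$, every mode of the remaining triangular lattice grows more slowly than $Ds^*$.

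The splitting observed by Sch\"afle {\sl et al.}\ is thus the fastest mode of a critical hexagonal array at any droplet size, and the instability of the triangular lattice that it produces is weaker. That instability also selects its pattern poorly. By eq.~(\ref{bounds}), while the fastest mode grows by a factor of $1000$, it gains less than a factor $1000^{1/9}\approx2.2$ on the stripes. Both facts may help to explain why no second super lattice was seen. They do not settle the question, because the experiment involves overall evaporation and finite amplitudes, which are not treated here. For an experiment at the critical concentration the prediction is definite: size fluctuations of a triangular array grow fastest at the wave vectors of the $\sqrt3\times\sqrt3$ super lattice.

\begin{thebibliography}{99}
\bibitem{Schaefle} C.~Sch\"afle, C.~Bechinger, B.~Rinn, C.~David and P.~Leiderer, Phys.\ Rev.\ Lett.\ {\bf 83}, 5302 (1999)
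\bibitem{Burghaus} R.~Burghaus, cond-mat/9911468; Eur.\ Phys.\ J.\ E {\bf 3}, 3 (2000). The statements discussed here are those of the preprint.
\bibitem{LS} I.~M.~Lifshitz and V.~V.~Slyozov, J.~Phys.\ Chem.\ Solids {\bf 19}, 35 (1961)
\bibitem{Wagner} C.~Wagner, Z.~Elektrochem.\ {\bf 65}, 581 (1961)
\bibitem{BK} L.~B\'etermin and H.~Kn\"upfer, J.~Nonlinear Sci.\ {\bf 28}, 1629 (2018); arXiv:1704.02887
\bibitem{Baernstein} A.~Baernstein II, Contemp.\ Math.\ {\bf 201}, 227 (1997)
\bibitem{CLZ} Z.~Chen, C.-G.~Long and S.~Zhang, arXiv:2611.19067
\bibitem{WDW} A.~W.~Wray, B.~R.~Duffy and S.~K.~Wilson, J.~Fluid Mech.\ {\bf 884}, A45 (2020)
\bibitem{MHS} H.~Masoud, P.~D.~Howell and H.~A.~Stone, J.~Fluid Mech.\ {\bf 927}, R4 (2021)
\bibitem{Wray} A.~W.~Wray, arXiv:2609.24866
\bibitem{ALZ} H.~Ammari, H.~Lee and H.~Zhang, SIAM J.~Math.\ Anal.\ {\bf 51}, 45 (2019); arXiv:1708.07955, Sect.~4 and Remark~1
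\bibitem{Lenz} P.~Lenz and R.~Lipowsky, Phys.\ Rev.\ Lett.\ {\bf 80}, 1920 (1998)
\bibitem{Keller} J.~B.~Keller, J.~Appl.\ Phys.\ {\bf 34}, 991 (1963)
\bibitem{Borwein} J.~M.~Borwein, M.~L.~Glasser, R.~C.~McPhedran, J.~G.~Wan and I.~J.~Zucker, {\sl Lattice Sums Then and Now} (Cambridge University Press, 2013)
\end{thebibliography}
\end{document}
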